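\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vu}{\vec u}
\newcommand{\vv}{\vec v}
\newcommand{\ve}{\vec e}
\newcommand{\av}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Schr\"odinger--Poisson system with positron--electron interaction]{The optimal range for positive ground states of the Schr\"odinger--Poisson system with positron--electron interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

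\begin{document}

\begin{abstract}
We study the Schr\"odinger--Poisson system of Jin and Seok, with exponent $p$, frequency $\lambda>0$ and coupling constants $\mu_{ij}>0$. We prove their conjecture that all ground states are positive for $2<p<5$, with or without radial symmetry. Positivity persists at $p=2$, where we give a necessary and sufficient condition for existence, and it can fail for every $1<p<2$. When $\det(\mu_{ij})\le0$ we construct a positive solution for all $1<p<5$ and all $\lambda$, with no restriction on the size of the couplings. When $\det(\mu_{ij})>0$ and $1<p<2$ we locate the coupling strength at which radial solutions disappear within a factor $4/3$. The exponents $p\le1$ and $p\ge5$ are also treated.
\end{abstract}

\subjclass[2020]{35J50, 35J61, 35Q40}
\keywords{Schr\"odinger--Poisson system; ground state; positive solution; variational method}
\maketitle

\section{Introduction}

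We consider the elliptic system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+\lambda u_1+(\mu_{11}\phi_{u_1}-\mu_{12}\phi_{u_2})u_1=\frac1{2\pi}\int_0^{2\pi}|u_1+e^{i\theta}u_2|^{p-1}(u_1+e^{i\theta}u_2)\,d\theta,\\[2pt]
-\Delta u_2+\lambda u_2+(\mu_{22}\phi_{u_2}-\mu_{12}\phi_{u_1})u_2=\frac1{2\pi}\int_0^{2\pi}|u_2+e^{i\theta}u_1|^{p-1}(u_2+e^{i\theta}u_1)\,d\theta
\end{cases}
\end{equation}
for $\vu=(u_1,u_2):\R^3\to\R^2$, where $\phi_u=(4\pi|\cdot|)^{-1}*u^2$. \emph{Throughout, $p$, $\lambda$, $\mu_{11}$, $\mu_{22}$ and $\mu_{12}=\mu_{21}$ are positive.} The system describes standing waves in the formal nonrelativistic limit of the nonlinear Maxwell--Klein--Gordon equations, with $u_1$ and $u_2$ the positron and electron parts of the field; see \cite{MN,MN1,JS}. If one component vanishes, the other solves the Schr\"odinger--Poisson equation, whose action for $\lambda=1$ and coupling $\gamma$ is
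\[
I_\gamma(w)=\int_{\R^3}\frac12\big(|\nabla w|^2+w^2\big)+\frac\gamma4\phi_ww^2-\frac1{p+1}|w|^{p+1}\,dx .
\]
Ruiz \cite{R} showed that the existence theory of this equation changes at $p=2$.

Let $\bE=H^1(\R^3)\times H^1(\R^3)$, with $\|\vu\|^2=\|u_1\|_\lambda^2+\|u_2\|_\lambda^2$ and $\|w\|_\lambda^2=\int|\nabla w|^2+\lambda w^2$. Let $\bH=H^1_r\times H^1_r$ be its radial subspace. The letter $\bX$ stands for either space, and $\av{\cdot}$ for the mean over $\theta\in[0,2\pi]$. The energy of \eqref{sys} is
\[
I=\frac{a+b}2+\frac c4-\frac d{p+1},
\]
where
\begin{gather*}
a(\vu)=\int|\nabla\vu|^2,\qquad b(\vu)=\lambda\int|\vu|^2,\qquad d(\vu)=\int\av{|u_1+e^{i\theta}u_2|^{p+1}},\\
c(\vu)=\int\mu_{11}\phi_{u_1}u_1^2+\mu_{22}\phi_{u_2}u_2^2-2\mu_{12}\phi_{u_2}u_1^2 .
\end{gather*}

\begin{defn}
A \emph{solution} is a bounded distributional solution of \eqref{sys} that belongs to $\bE$. It is \emph{nontrivial} if $\vu\ne0$, \emph{semi-trivial} if exactly one component is zero, and \emph{positive} if $u_1,u_2>0$. A \emph{ground state in $\bX$} is a minimizer of $I$ among the nontrivial solutions in $\bX$.
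\end{defn}

By elliptic regularity, solutions are $C^1$ and tend to zero at infinity. For $1<p<5$ boundedness is automatic, and the solutions in $\bX$ are the critical points of $I\in C^1(\bX)$.

The study of \eqref{sys} was begun by Jin and Seok \cite{JS}. For $2<p<5$ they found a nonnegative ground state in $\bH$. They proved it positive if $p\ge\frac13(\sqrt{73}-2)$ or $\mu_{11}=\mu_{22}$, and conjectured that neither assumption is needed \cite[Theorem 1.3 and Remark 4]{JS}. They also found one positive solution for $1<p\le2$ and large $\mu_{12}$, and two for $1<p<2$, $\det(\mu_{ij})>0$ and small $\mu_{ij}$. Later, Chen, Kuo and Wu \cite{CKW} obtained a positive solution for $1<p<3$ when $\min\{\mu_{11},\mu_{22}\}$ is below an explicit constant $\Lambda_0(p,\lambda)$, and a second one if moreover $p<2$ and $\det(\mu_{ij})>0$. Their solution is a ground state if both $\mu_{ii}$ are below $\Lambda_0$ and either $p=2$, or $2<p<3$ and $\det(\mu_{ij})\ge0$.

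Our results involve the quantities
\[
\kappa=\frac{\mu_{11}\mu_{22}-\mu_{12}^2}{\mu_{11}+\mu_{22}+2\mu_{12}},\qquad
\gamma_p=\sup\Big\{\gamma:\inf_{H^1_r}I_\gamma<0\Big\}\quad(1<p\le2).
\]
We shall see that $\kappa<\min\{\mu_{11},\mu_{22}\}$ and $0<\gamma_p\le\frac12(p-1)^2$. The first theorem proves the conjecture, removes the symmetry restriction and includes the endpoint $p=2$.

\begin{thm}\label{t1}
Let $2\le p<5$ and $\bX\in\{\bE,\bH\}$.
\begin{enumerate}[(i)]
\item If $p>2$, there is a ground state in $\bX$.
\item If $p=2$, the following are equivalent: there is a nontrivial solution in $\bX$; there is a ground state in $\bX$; $\inf_{\bX}I<0$. These conditions do not depend on $\lambda$. They hold if $\kappa\le\gamma_2$, and in particular if $\det(\mu_{ij})\le0$.
\item Every ground state in $\bX$ is positive, up to the signs of its components. If $\mu_{11}=\mu_{22}$, it satisfies $|u_1|=|u_2|$.
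\end{enumerate}
\end{thm}

For $p<2$ we first consider $\det(\mu_{ij})\le0$. No other assumption on the parameters is then needed for a positive solution. The second part of the next theorem shows that Theorem \ref{t1}(iii) does not extend to any $p\in(1,2)$ as an existence statement for positive ground states.

\begin{thm}\label{t2}
Let $1<p<2$, $\det(\mu_{ij})\le0$ and $\bX\in\{\bE,\bH\}$.
\begin{enumerate}[(i)]
\item There is a positive solution in $\bX$ that has the least energy among all positive solutions in $\bX$. This energy is positive.
\item If $\min\{\mu_{11},\mu_{22}\}\,\lambda^{\frac{4-2p}{p-1}}<\gamma_p$, then no positive solution is a ground state in $\bX$.
\end{enumerate}
\end{thm}

When $\det(\mu_{ij})>0$, existence is governed by $\kappa$, however large the individual $\mu_{ij}$ may be.

\begin{thm}\label{t3}
Let $1<p<2$ and $\det(\mu_{ij})>0$, and put $\Lambda=\kappa\lambda^{\frac{4-2p}{p-1}}$.
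\begin{enumerate}[(i)]
\item If $\inf_{\bH}I<0$, there are two positive radial solutions. One minimizes $I$ on $\bH$ and the other has positive energy.
\item If there is a nontrivial radial solution, then the hypothesis of (i) holds for the matrix $(\frac34\mu_{ij})$.
\item There are two positive radial solutions if $\Lambda\le\gamma_p$. There is no nontrivial radial solution if $\Lambda\ge2\gamma_p$, and no nontrivial solution at all if $\Lambda\ge(p-1)^2$.
\end{enumerate}
\end{thm}

\begin{rmk}
Consider the matrices $(s\mu_{ij})$, $s>0$, and let $s_*\in(0,\infty)$ be the supremum of those $s$ with $\inf_{\bH}I<0$. There are two positive radial solutions for $s<s_*$ and no nontrivial radial solution for $s\ge\frac43s_*$. For comparison with (iii), the hypotheses of the nonexistence result \cite[Theorem 1.5]{JS} force $\Lambda>2$.
\end{rmk}

For $p\notin(1,5)$ and $\det(\mu_{ij})\ge0$, nonexistence is proved in \cite[Theorem 1.2]{JS}. The last theorem covers negative determinants as well.

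\begin{thm}\label{t4}
\begin{enumerate}[(i)]
\item If $p<1$, there is no positive solution.
\item If $p=1$, a positive solution exists if and only if $\det(\mu_{ij})<0$ and $\lambda>1$.
\item Let $p\ge5$. If $\det(\mu_{ij})\ge0$, there is no nontrivial solution. If $\det(\mu_{ij})<0$, there is a positive radial solution for all small $\lambda$, and there is no positive solution for large $\lambda$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $p\ne2$. The system \eqref{sys} has a positive solution for every $\lambda>0$ if and only if either $2<p<5$, or $1<p<2$ and $\det(\mu_{ij})\le0$.
\end{cor}

\begin{rmk}
In Theorems \ref{t3} and \ref{t4}(iii) we do not prove that the values of $\lambda$ admitting a positive solution form an interval. We also do not decide whether ground states in $\bE$ are radial.
\end{rmk}

Several of our tools come from earlier work. The Nehari--Pohozaev constraint is due to Ruiz \cite{R}, and was used without symmetry in \cite{AP}. Splitting a semi-trivial state between the two components is a known device \cite{DMS,CKW}. The number $\kappa$, and the idea of working in a bounded part of the Nehari manifold, appear in \cite{CKW}. Extremal couplings for the scalar equation were studied by fibering in \cite{SS}.

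Theorem \ref{t2} rests on two further estimates. Lemma \ref{beta} provides a ball, independent of the $\mu_{ij}$, on which the Nehari constraint is nondegenerate and which is large enough to contain a minimizer in its interior. Proposition \ref{imb} bounds the repulsive part of the Coulomb energy of every positive solution. It is a quantitative version, for $\mu_{11}\ne\mu_{22}$, of the rigidity argument in \cite[Section 3.3]{JS}.

Section \ref{s2} contains these estimates and a minimization principle. Theorems \ref{t1}--\ref{t4} are proved in Sections \ref{s3}--\ref{s6}, in that order. Appendix \ref{app} gives Pohozaev's identity without symmetry.

\section{Structure results for the energy and for positive solutions}\label{s2}

\subsection{Decomposition of the energy}
Put $\Phi[\xi]=(4\pi|\cdot|)^{-1}*\xi$, $D(\xi,\zeta)=\int\Phi[\xi]\zeta$ and $D(\xi)=D(\xi,\xi)$. The form $D$ is bounded and positive definite on $L^{6/5}$. Define
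\[
\nu=\mu_{11}+\mu_{22}+2\mu_{12},\quad \tau=\frac{\mu_{11}+\mu_{12}}\nu\in(0,1),\quad
\rho=u_1^2+u_2^2,\quad \sigma=(1-\tau)u_2^2-\tau u_1^2 .
\]
Then $\mu_{11}=\kappa+\nu\tau^2$, $\mu_{22}=\kappa+\nu(1-\tau)^2$ and $-\mu_{12}=\kappa-\nu\tau(1-\tau)$. Hence
\begin{equation}\label{cdec}
c(\vu)=\kappa D(\rho)+\nu D(\sigma).
\end{equation}
The system reads $-\Delta u_i+(\lambda+V_i)u_i=\partial_iF(\vu)$, where $F(\vu)=\frac1{p+1}\av{|u_1+e^{i\theta}u_2|^{p+1}}$ and
\begin{equation}\label{Vdec}
V_1=\kappa\Phi[\rho]-\nu\tau\Phi[\sigma],\qquad V_2=\kappa\Phi[\rho]+\nu(1-\tau)\Phi[\sigma].
\end{equation}
These potentials are bounded for $\vu\in\bE$, by Hardy's inequality.

Let $p>1$ and $q=\frac{p+1}2$. We have
\[
(p+1)F(\vu)=\rho^qf(2u_1u_2/\rho),\qquad f(s)=\av{(1+s\cos\theta)^q}.
\]
The function $f$ is even and strictly convex on $[-1,1]$, and $f(0)=1$. Thus $a,b,c,d$ do not change when $\vu$ is replaced by $(|u_1|,|u_2|)$. With $\beta=f(1)$, we also have
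\begin{equation}\label{low}
\big\||\vu|\big\|_\lambda\le\|\vu\|,\qquad c(\vu)\ge\kappa D(|\vu|^2),\qquad d(\vu)\le\beta\int|\vu|^{p+1}.
\end{equation}
Finally, let $\ve=(\sqrt{1-\tau},\sqrt\tau)$. For $w\in H^1\setminus\{0\}$, the pairs $w\ve$, $(w,0)$ and $(0,w)$ have the same values of $a$ and $b$, whereas
\begin{equation}\label{mix}
c(w\ve)=\kappa D(w^2)<\mu_{ii}D(w^2),\qquad d(w\ve)=f\big(2\sqrt{\tau(1-\tau)}\big)\int|w|^{p+1}>\int|w|^{p+1}.
\end{equation}

\begin{lem}\label{beta}
If $1<p<3$, then $\beta^{\frac2{p-1}}\le\frac32$ and $(3-p)\,2^{q-1}\beta<2$.
\end{lem}
\begin{proof}
Put $y=q-1\in(0,1)$. H\"older's inequality gives
\[
\beta\le\av{1+\cos\theta}^{1-y}\av{(1+\cos\theta)^2}^{y}=(3/2)^y .
\]
The series $(1+z)^q=\sum_n\binom qnz^n$ converges absolutely for $|z|\le1$, and $\binom qn$ has the sign $(-1)^n$ for $n\ge2$. Taking $z=-1$ we get $\sum_{n\ge2}|\binom qn|=y$. By Parseval's identity,
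\[
2^q\beta=\av{|1+e^{i\theta}|^{2q}}=\sum_{n\ge0}\binom qn^2\le1+q^2+y^2=2(1+y+y^2)<\frac2{1-y}=\frac4{3-p}.\qedhere
\]
\end{proof}

\begin{lem}\label{scal}
Let $1<p\le2$, $k\in\R$ and $\omega>0$. Set
\[
J(w)=\frac12\|w\|_\lambda^2+\frac k4D(w^2)-\frac\omega{p+1}\int|w|^{p+1},\qquad \gamma=k\lambda^{\frac{4-2p}{p-1}}\omega^{-\frac2{p-1}}.
\]
Then $\inf_{H^1_r}J<0$ if and only if $\gamma<\gamma_p$, and $J\ge0$ on $H^1$ if $\gamma\ge\frac12(p-1)^2$. Moreover $0<\gamma_p\le\frac12(p-1)^2$, and
\begin{equation}\label{neg}
\kappa\lambda^{\frac{4-2p}{p-1}}\le\gamma_p\quad\Longrightarrow\quad\inf_{\bH}I<0 .
\end{equation}
\end{lem}
\begin{proof}
If $w(x)=(\lambda/\omega)^{1/(p-1)}\tilde w(\sqrt\lambda x)$, then $J(w)$ is a positive multiple of $I_\gamma(\tilde w)$. The set of $\gamma$ with $\inf_{H^1_r}I_\gamma<0$ is an open interval containing $(-\infty,0]$. This gives the first assertion and $\gamma_p>0$.

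Next we use Lions' inequality \cite{Li2}, $\int|w|^3=\int\nabla\phi_w\cdot\nabla|w|\le\|\nabla w\|_{L^2}D(w^2)^{1/2}$. For $\gamma\ge\frac12(p-1)^2$ it yields
\[
I_\gamma(w)\ge\frac12\int w^2\big(1+(p-1)|w|-|w|^{p-1}\big)\ge0 .
\]
Finally, \eqref{neg} follows from \eqref{mix}, since $I(w\ve)=J(w)$ with $k=\kappa$ and some $\omega>1$.
\end{proof}

\subsection{Estimates for positive solutions}
For $p>0$ and $u_1,u_2>0$, put
\[
z=u_1+e^{i\theta}u_2,\qquad A=\av{|z|^{p-1}},\qquad B=\av{|z|^{p-3}\sin^2\theta},\qquad g_i=\partial_iF(\vu)/u_i .
\]
We have $\partial_1F=\av{(u_1+u_2\cos\theta)|z|^{p-1}}$, and integration by parts gives $\av{|z|^{p-1}\cos\theta}=(p-1)u_1u_2B$. Since also $|z|^2\ge u_i^2\sin^2\theta$, we obtain
\begin{equation}\label{g}
g_1=A+(p-1)u_2^2B,\qquad g_2=A+(p-1)u_1^2B,\qquad u_i^2B\le A .
\end{equation}
In particular $g_i\ge\min\{1,p\}A$. As $F$ is even in each variable, \eqref{g} also gives
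\begin{equation}\label{lip}
|\partial_iF(\vu)|\le p\,(|u_1|+|u_2|)^{p-1}|u_i|\qquad\text{for }\vu\in\R^2,\ p\ge1 .
\end{equation}
By the strong maximum principle, a nontrivial nonnegative solution with $p\ge1$ is therefore positive or semi-trivial.

\begin{lem}\label{form}
Let $\vu\in\bE$ be bounded, $C^1$ and positive, with $-\Delta u_i+(\lambda+V_i)u_i\ge\partial_iF(\vu)$ for $i=1,2$. Then
\[
Q_i(\eta):=\int|\nabla\eta|^2+(\lambda+V_i-g_i)\eta^2\ge0
\]
for all $\eta\in C_c^\infty(\R^3)$, and for all $\eta\in H^1$ if $p\ge1$.
\end{lem}
\begin{proof}
Test with $\eta^2/u_i$ and use $\nabla u_i\cdot\nabla(\eta^2/u_i)\le|\nabla\eta|^2$. For $p\ge1$ the function $g_i$ is bounded, so the inequality extends by density.
\end{proof}

\begin{prop}\label{imb}
Let $p>1$. Every positive solution satisfies
\[
\nu D(\sigma)\le\frac{p-1}4\,d(\vu).
\]
If $\mu_{11}=\mu_{22}$, then $u_1=u_2$.
\end{prop}
\begin{proof}
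The equations give $Q_1(u_1)=Q_2(u_2)=0$. By Lemma \ref{form}, the function $W=(V_2-g_2)-(V_1-g_1)$ satisfies
\[
\int Wu_2^2=-Q_1(u_2)\le0,\qquad\int Wu_1^2=Q_2(u_1)\ge0 .
\]
So $\int W\sigma\le0$. By \eqref{Vdec} and \eqref{g}, this means
\begin{equation}\label{imb1}
\nu D(\sigma)\le(p-1)\int B\,(u_1^2-u_2^2)\,\sigma .
\end{equation}
Where $u_2\le u_1$, we have $(u_1^2-u_2^2)\sigma\le(u_1^2-u_2^2)u_2^2\le\frac14u_1^4$. Where $u_1\le u_2$, we have $(u_1^2-u_2^2)\sigma\le(u_2^2-u_1^2)u_1^2\le\frac14u_2^4$. By \eqref{g} and H\"older's inequality, the integrand in \eqref{imb1} is thus at most
\[
\tfrac14A\rho=\tfrac14\av{|z|^{p-1}}\av{|z|^2}\le\tfrac14\av{|z|^{p+1}}.
\]
This proves the estimate. If $\mu_{11}=\mu_{22}$, then $\sigma=\frac12(u_2^2-u_1^2)$. The right side of \eqref{imb1} is then nonpositive, so $\sigma=0$.
\end{proof}

\subsection{A minimization principle}
Let $1<p<5$. We use two scalings $T_t$, $t>0$, each with an exponent $N$:
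\begin{align}
T_t\vu&=t^2\vu(t\,\cdot),& N&=3,& G&=\tfrac32a+\tfrac12b+\tfrac34c-\tfrac{2p-1}{p+1}d;\label{SA}\\
T_t\vu&=t\vu,& N&=4,& G&=a+b+c-d.\label{SB}
\end{align}
Under \eqref{SA}, the quantities $a,b,c,d$ are multiplied by $t^3,t,t^3,t^{2p-1}$. In both cases $t\frac d{dt}I(T_t\vu)=G(T_t\vu)$, and $G(T_t\vu)>0$ for $\vu\ne0$ and small $t$.

Let $\cB$ be either $\bX$ or, in the case \eqref{SB}, a closed ball of $\bX$ centered at $0$. Then $T_t\cB\subset\cB$ for $t\le1$. Put
\[
K=I-\tfrac1NG,\qquad \cM=\{\vu\in\cB\setminus\{0\}:G(\vu)\le0\},\qquad m=\inf_{\cM}K .
\]

\begin{prop}\label{min}
Suppose that $\cM\ne\emptyset$ and that
\begin{enumerate}[(a)]
\item $\frac d{dt}K(T_t\vu)|_{t=1}>0$ for all $\vu\in\cB\setminus\{0\}$;
\item minimizing sequences for $m$ are bounded, and no minimizer lies on $\partial\cB$.
\end{enumerate}
Then $m$ is positive and attained. Every minimizer $\vu$ is a solution with $I(\vu)=m$, and is positive up to the signs of its components.
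\end{prop}
\begin{proof}
Let $\vu\ne0$. By (a), $K(T_t\vu)$ is strictly increasing in $t$ as long as $T_t\vu\in\cB$, and it tends to $0$ as $t\to0$. Hence $K>0$ on $\cB\setminus\{0\}$. Since $\frac d{dt}\big(t^{-N}G(T_t\vu)\big)=-Nt^{-N}\frac d{dt}K(T_t\vu)$, we also have
\begin{equation}\label{fib}
\begin{gathered}
\text{if }\vu,\,T_t\vu\in\cB\setminus\{0\}\text{ and }G(\vu)=0,\text{ then}\\
G(T_t\vu)\text{ has the sign of }1-t,\text{ and }I(T_t\vu)\le I(\vu).
\end{gathered}
\end{equation}

\emph{Step 1: $m$ is attained.} Let $\vu_n$ be a minimizing sequence. From $G(\vu_n)\le0$ we get
\[
\|\vu_n\|^2\le C\big(\|\vu_n\|_{L^{12/5}}^4+\|\vu_n\|_{L^{p+1}}^{p+1}\big).
\]
By Sobolev's inequality, both sides stay away from zero. If $\bX=\bH$, we use the compactness of $H^1_r\subset L^s$ for $2<s<6$ \cite{S}. If $\bX=\bE$, we use Lions' lemma \cite[Lemma 1.21]{W}: a bounded sequence in $H^1$ whose $L^2$ norms on unit balls tend to zero uniformly tends to zero in these spaces $L^s$. Passing to a subsequence, and translating in the second case, we obtain $\vu_n\to\vu\in\cB\setminus\{0\}$ weakly and a.e.

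Let $\vec r_n=\vu_n-\vu$. For each $P\in\{a,b,c,d\}$,
\[
P(\vu_n)=P(\vu)+P(\vec r_n)+o(1).
\]
For $a$ and $b$ this follows from weak convergence. For $d$ it is the Brezis--Lieb lemma \cite{BL} on $\R^3\times(0,2\pi)$. For $c$ it holds because $u_ir_{i,n}\to0$ strongly and $r_{i,n}^2\to0$ weakly in $L^{6/5}$.

In particular $\vec r_n\in\cB$ for large $n$, and $0\le K(\vec r_n)\to m-K(\vu)<m$. So $K(\vu)\le m$, and $\vec r_n\notin\cM$ for large $n$. The latter gives $G(\vec r_n)\ge0$, and hence $G(\vu)\le0$. Thus $\vu$ is a minimizer, and $m=K(\vu)>0$.

\emph{Step 2: minimizers are solutions.} Let $\vu$ be any minimizer. If $G(\vu)<0$, then $T_t\vu\in\cM$ and $K(T_t\vu)<m$ for $t$ slightly less than $1$. So $G(\vu)=0$ and $I(\vu)=m$.

Suppose that $I'(\vu)\vec h<0$ for some $\vec h\in\bX$. By (b) and continuity, there is $\delta\in(0,1)$ such that $T_t\vu+s\vec h\in\cB\setminus\{0\}$ and $I'(T_t\vu+s\vec h)\vec h<0$ whenever $|t-1|\le\delta$ and $0\le s\le\delta$. By \eqref{fib}, for a small $s>0$,
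\[
G(T_{1-\delta}\vu+s\vec h)>0>G(T_{1+\delta}\vu+s\vec h).
\]
Hence $G(\vv)=0$ for some $\vv=T_t\vu+s\vec h$ with $|t-1|<\delta$. Then $m\le K(\vv)=I(\vv)<I(T_t\vu)\le m$, which is absurd.

\emph{Step 3: positivity.} The pair $(|u_1|,|u_2|)$ is also a minimizer, so it is a positive or semi-trivial solution. Suppose that $\vu=(w,0)$ or $\vu=(0,w)$. Then $w\ve\in\cB$, and $G(w\ve)<G(\vu)=0$ by \eqref{mix}. So $G(T_t(w\ve))=0$ for some $t\in(0,1)$. By \eqref{mix} and \eqref{fib},
\[
m\le I(T_t(w\ve))<I(T_t\vu)\le I(\vu)=m,
\]
a contradiction. Thus $|u_1|,|u_2|>0$, and each $u_i$ has a constant sign by continuity.
\end{proof}

\section{The case $2\le p<5$}\label{s3}

\begin{proof}[Proof of Theorem \ref{t1}]
We use the scaling \eqref{SA} with $\cB=\bX$. Then
\[
K=\frac b3+\frac{2(p-2)}{3(p+1)}\,d,
\]
so (a) of Proposition \ref{min} holds. Along a minimizing sequence $b$ is bounded, and so is $d$ if $p>2$. The Gagliardo--Nirenberg inequality gives $|c|\le Cb^{3/2}a^{1/2}$, and also $d\le Cb^{3/4}a^{3/4}$ if $p=2$. Hence $G\le0$ implies $a\le C(1+a^{3/4})$, and (b) holds.

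By Proposition \ref{poh}, every nontrivial solution in $\bX$ satisfies $G=0$. It therefore lies in $\cM$ and has energy $I=K\ge m$. So there is no such solution if $\cM=\emptyset$. If $\cM\ne\emptyset$, Proposition \ref{min} shows that ground states in $\bX$ exist and are exactly the minimizers. Together with Proposition \ref{imb}, this proves (iii).

If $I(\vu)<0$, then $G(\vu)=3(I(\vu)-K(\vu))<0$, so $\cM\neq\emptyset$. For $p>2$ and $\vu\ne0$ we have $I(T_t\vu)\to-\infty$ as $t\to\infty$, which proves (i). For $p=2$,
\[
I(T_t\vu)=t^3\Big(\frac a2+\frac c4-\frac d3\Big)+\frac{tb}2=t^3\Big(\frac{G(\vu)}3-\frac b6\Big)+\frac{tb}2 .
\]
Thus $\cM\ne\emptyset$ and $\inf_{\bX}I<0$ are both equivalent to $\frac a2+\frac c4-\frac d3$ being negative somewhere on $\bX$. This condition does not involve $\lambda$. In view of \eqref{neg}, (ii) follows.
\end{proof}

\section{The case $1<p<2$ and $\det(\mu_{ij})\le0$}\label{s4}

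\subsection{Construction of a positive solution}
Let $w_0$ be a positive radial minimizer of $\|w\|_\lambda/\|w\|_{L^{p+1}}$ on $H^1\setminus\{0\}$ (see \cite[Chapter 1]{W}). Normalize it so that $\|w_0\|_\lambda^2=\int w_0^{p+1}=:S$. Then
\[
\int|w|^{p+1}\le S^{1-q}\|w\|_\lambda^{2q}\qquad\text{for all }w\in H^1 .
\]
We use the scaling \eqref{SB} with $\cB=\{\vu\in\bX:\|\vu\|^2\le2S\}$. Here
\[
K(\vu)=\frac14\|\vu\|^2-\frac{3-p}{4(p+1)}\,d(\vu).
\]
By \eqref{low}, $d(\vu)\le2^{q-1}\beta\|\vu\|^2$ on $\cB$. Lemma \ref{beta} then shows that every $\vu\in\cB\setminus\{0\}$ satisfies
\begin{equation}\label{nd}
(3-p)\,d(\vu)<2\|\vu\|^2 .
\end{equation}
This is condition (a) of Proposition \ref{min}.

Since $\kappa\le0$, \eqref{mix} gives $c(w_0\ve)\le0$ and $d(w_0\ve)>S$. Hence $w_0\ve\in\cM$ and
\[
m\le K(w_0\ve)\le\frac{p-1}{2(p+1)}\,S .
\]
On the other hand, any $\vu\in\bX$ satisfying \eqref{nd} has $K(\vu)>\frac{p-1}{4(p+1)}\|\vu\|^2$. Consequently,
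\begin{equation}\label{in}
\text{if $\vu\in\bX$ satisfies \eqref{nd} and $K(\vu)\le m$, then $\|\vu\|^2<2S$.}
\end{equation}
This gives condition (b). By Proposition \ref{min}, there is a positive solution in $\bX$ with energy $m>0$.

\subsection{Proof of Theorem \ref{t2}}
Let $\vu\in\bX$ be any positive solution. Then $G(\vu)=0$ and $I(\vu)=K(\vu)$. By \eqref{cdec}, Proposition \ref{imb} and $\kappa\le0$, we have $c\le\frac{p-1}4d$. Therefore
\[
2\|\vu\|^2=2(d-c)\ge\frac{5-p}2\,d>(3-p)\,d ,
\]
which is \eqref{nd}. If $I(\vu)<m$, then $\vu\in\cM$ by \eqref{in}, contrary to the definition of $m$. This proves (i).

For (ii) we may assume $\mu_{11}\le\mu_{22}$. By Lemma \ref{scal}, the functional $w\mapsto I(w,0)$ has a negative infimum on $H^1_r$. By \cite[Theorem 4.3]{R}, for $1<p<2$ and $\gamma>0$ the functional $I_\gamma$ is bounded below on $H^1_r$ and satisfies the Palais--Smale condition. So the infimum is attained at some $w$, and $(w,0)$ is a radial solution of \eqref{sys} with negative energy. All positive solutions have positive energy by (i), so none of them is a ground state. \qed

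\section{The case $1<p<2$ and $\det(\mu_{ij})>0$}\label{s5}

\subsection{A necessary condition for existence}
Let $\tilde I=I-\frac1{16}c$ be the energy of the matrix $(\frac34\mu_{ij})$.

\begin{prop}\label{nec}
Let $1<p<2$ and $\det(\mu_{ij})>0$. If \eqref{sys} has a nontrivial solution $\vu\in\bX$, then $\inf_{\bX}\tilde I<0$.
\end{prop}
\begin{proof}
Write $a,b,c,d$ for the values at $\vu$, which are all positive. Put $r=p-1\in(0,1)$, $\delta=d/(p+1)$ and $x=I(\vu)/(r\delta)$. Solving the two identities of Proposition \ref{poh} together with the definition of $I$, we find
\[
a=r\delta(1+x),\qquad b=2(1-r)\delta+3r\delta x,\qquad c=2r\delta(1-2x).
\]
In particular $-1<x<\frac12$. For $s,\ell>0$,
\[
s^{-2}\ell^{-3}\,\tilde I\big(s\vu(\cdot/\ell)\big)=\frac a{2\ell^2}+\frac{3cs^2\ell^2}{16}+\frac b2-s^r\delta .
\]
The minimum over $\ell$ is $\frac b2+s\sqrt{3ac/8}-s^r\delta$. For $P,Q>0$ one has $\min_{s>0}s^{-r}(P+Qs)=(\frac P{1-r})^{1-r}(\frac Qr)^r$. Hence
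\begin{align*}
\min_{s>0}\frac{b/2+s\sqrt{3ac/8}}{s^r\delta}
&=\Big(1+\frac{3rx}{2(1-r)}\Big)^{1-r}\Big(\frac34(1+x)(1-2x)\Big)^{r/2}\\
&\le\Big(\frac34h(x)\Big)^{r/2},\qquad\text{where }h(x)=e^{3x}(1-x-2x^2).
\end{align*}
Since $h'(x)=e^{3x}(2-7x-6x^2)$, the maximum of $h$ on $(-1,\frac12)$ is attained in $(0.237,0.238)$. It is therefore less than $e^{0.714}\cdot0.651<2.043\cdot0.651<\frac43$. So the minimum above is less than $1$, and $\tilde I$ takes a negative value.
\end{proof}

\subsection{Construction of two positive solutions}

\begin{prop}\label{two}
Let $1<p<2$, $\det(\mu_{ij})>0$ and $\inf_{\bH}I<0$. Then $I$ has a positive minimizer on $\bH$, and there is a positive radial solution with positive energy.
\end{prop}
\begin{proof}
By \cite[Proposition 6.1]{JS}, for $1<p<2$ the energy of any matrix with positive entries and positive determinant is bounded below on $\bH$. Let $s=2^{-1/(p-1)}$. Then $I(s\vv)-\frac14\|s\vv\|^2$ equals $s^2/2$ times the energy of $\vv$ for the matrix $(2s^2\mu_{ij})$. Hence
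\begin{equation}\label{coer}
I(\vu)\ge\tfrac14\|\vu\|^2-C\qquad\text{on }\bH .
\end{equation}
By the compact embeddings of $H^1_r$ into $L^{12/5}$ and $L^{p+1}$, the functional $I$ is weakly lower semicontinuous on $\bH$, and its gradient is the identity plus a compact map. So $I$ has a minimizer $\vu_*$, which we may take nonnegative. It is nonzero, and by \eqref{mix} it is not semi-trivial. Thus it is positive.

To keep the second solution from being semi-trivial, we add a source term:
\[
I^\varepsilon(\vu)=I(\vu)-\varepsilon\int e^{-|x|^2}(u_1+u_2).
\]
There are $r_0\in(0,\|\vu_*\|)$ and $\alpha>0$ such that $I^\varepsilon\ge\alpha$ on $\{\|\vu\|=r_0\}$ for all small $\varepsilon>0$. Also $I^\varepsilon(\vu_*)<0=I^\varepsilon(0)$. The mountain pass level $m_\varepsilon$ over paths from $0$ to $\vu_*$ therefore satisfies
\[
\alpha\le m_\varepsilon\le\max_{0\le t\le1}I(t\vu_*).
\]
Taking absolute values of both components along a path does not increase $I^\varepsilon$. The minimax principle \cite[Theorem 2.8]{W} provides almost critical points near almost optimal paths. It thus gives a Palais--Smale sequence at level $m_\varepsilon$ whose distance to the nonnegative pairs tends to zero. By \eqref{coer} and compactness, a subsequence converges to some $\vu^{\,\varepsilon}\ge0$ with $I^\varepsilon(\vu^{\,\varepsilon})=m_\varepsilon$ and
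\[
-\Delta u_i^\varepsilon+(\lambda+V_i[\vu^{\,\varepsilon}])u_i^\varepsilon=\partial_iF(\vu^{\,\varepsilon})+\varepsilon e^{-|x|^2},\qquad i=1,2 .
\]
This pair is bounded and $C^1$ by elliptic regularity. It is positive by \eqref{lip} and the strong maximum principle. Lemma \ref{form} and $g_i\ge A$ give
\begin{equation}\label{lim}
\int|\nabla\eta|^2+(\lambda+V_i[\vu^{\,\varepsilon}])\eta^2\ge\int\av{|u_1^\varepsilon+e^{i\theta}u_2^\varepsilon|^{p-1}}\,\eta^2\qquad(\eta\in H^1).
\end{equation}

As $\varepsilon\to0$, the pairs $\vu^{\,\varepsilon}$ form a bounded Palais--Smale sequence for $I$. A subsequence converges in $\bH$ and a.e.\ to a nonnegative solution $\vu$ with $I(\vu)\ge\alpha$. The potentials converge in $L^6$, so by Fatou's lemma \eqref{lim} holds for $\vu$. If $\vu=(w,0)$, the choice $i=2$, $\eta=w$ gives
\[
\|w\|_\lambda^2-\mu_{12}D(w^2)\ge\int w^{p+1}=\|w\|_\lambda^2+\mu_{11}D(w^2),
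\]
which is impossible since $w\neq0$. The case $\vu=(0,w)$ is symmetric. So $\vu$ is positive.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Parts (i) and (ii) are Propositions \ref{two} and \ref{nec}. The first claim of (iii) follows from (i) and \eqref{neg}.

Suppose that there is a nontrivial solution in $\bX$. By Proposition \ref{nec}, $\tilde I(\vv)<0$ for some $\vv\in\bX$. By \eqref{low}, $J(|\vv|)<0$, where $J$ is the functional of Lemma \ref{scal} with $k=\frac34\kappa$ and $\omega=\beta$. By Lemma \ref{beta}, the corresponding $\gamma$ is at least $\frac34\cdot\frac23\Lambda=\frac12\Lambda$. Lemma \ref{scal} now gives $\Lambda<(p-1)^2$, and also $\Lambda<2\gamma_p$ if $\bX=\bH$. \qed

\section{The cases $p\le1$ and $p\ge5$}\label{s6}

This section proves Theorem \ref{t4}.

\subsection{Nonexistence}
For a positive solution, Lemma \ref{form} gives $(1-\tau)Q_1+\tau Q_2\ge0$. By \eqref{Vdec} and \eqref{g},
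\begin{equation}\label{avg}
\int|\nabla\eta|^2+(\lambda+\kappa\Phi[\rho])\eta^2\ge\min\{1,p\}\int A\eta^2\qquad(\eta\in C_c^\infty).
\end{equation}
Fix a radial $\eta_0\in C_c^\infty(B_2(0))$ with $\int\eta_0^2=1$ that is a positive constant on $B_1(0)$. Let $\eta_y=\eta_0(\cdot-y)$.

If $p<1$, then $A\ge(u_1+u_2)^{p-1}\to\infty$ at infinity. Since $\Phi[\rho]$ is bounded, \eqref{avg} fails for $\eta=\eta_y$ and large $|y|$. This proves (i).

If $p=1$, then $d=\int\rho$, and Proposition \ref{poh} gives $c=-4a$ and $(\lambda-1)\int\rho=3a$. By \eqref{cdec}, a nontrivial solution requires $\kappa<0$ and $\lambda>1$. The converse is observed in \cite[Remark 3]{JS}: a suitable rescaling of the pair $U\ve$ of the next subsection is a solution. This proves (ii).

Let $p\ge5$. Proposition \ref{poh} gives $2b+\frac32c+\frac{p-5}{p+1}d=0$, so by \eqref{cdec}
\[
\lambda\int\rho\le-\frac34\kappa\int\Phi[\rho]\rho .
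\]
A nontrivial solution therefore requires $\kappa<0$ and
\begin{equation}\label{sup}
|\kappa|\sup\Phi[\rho]\ge\tfrac43\lambda .
\end{equation}
Suppose that the solution is positive. Below, $C$ depends only on $p$ and $\eta_0$. Jensen's inequality gives $A\ge\rho^{(p-1)/2}$, so \eqref{avg} yields
\[
|\kappa|\int\Phi[\rho]\eta_y^2+\int\rho^{\frac{p-1}2}\eta_y^2\le\lambda+C\qquad\text{for all }y\in\R^3 .
\]
Since $\rho^2\le1+\rho^{(p-1)/2}$, covering $B_2(y)$ by unit balls gives $\int_{B_2(y)}\rho^2\le C(\lambda+1)$. By Newton's theorem, the positive function $\Phi[\eta_y^2]$ equals $(4\pi|\cdot-y|)^{-1}$ outside $B_2(y)$. Hence
\[
\Phi[\rho](y)-\int\Phi[\rho]\eta_y^2\le\int_{B_2(y)}\frac{\rho(x)}{4\pi|x-y|}\,dx\le C(\lambda+1)^{1/2}.
\]
With \eqref{sup} we arrive at $\frac43\lambda\le\lambda+C+C|\kappa|(\lambda+1)^{1/2}$, which fails for large $\lambda$.

\subsection{Existence for small $\lambda$}
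Let $p\ge5$ and $\kappa<0$. As in \cite[Section 5]{JS}, we perturb from the Hartree equation. The substitution $\vu(x)=\lambda|\kappa|^{-1/2}\vv(\sqrt\lambda x)$ turns \eqref{sys} into $\Psi(\varepsilon,\vv)=0$, where
\[
\Psi_i(\varepsilon,\vv)=-\Delta v_i+v_i+|\kappa|^{-1}V_i[\vv]v_i-\varepsilon\,\partial_iF(\vv),\qquad\varepsilon=\lambda^{p-2}|\kappa|^{-\frac{p-1}2}.
\]
Since $F\in C^2(\R^2)$ and $H^2\subset L^\infty$, the map $\Psi:\R\times(H^2_r)^2\to(L^2_r)^2$ is $C^1$.

Let $U$ be the positive radial ground state of $-\Delta U+U=\phi_UU$ \cite{L}. By \eqref{Vdec}, $\Psi(0,U\ve)=0$. The operator $L_0=-\Delta+1-\phi_U$ has essential spectrum $[1,\infty)$ and annihilates $U>0$. So $0$ is its lowest eigenvalue, and this eigenvalue is simple and isolated.

Put $\ve^{\,\perp}=(-\sqrt\tau,\sqrt{1-\tau})$. By \eqref{Vdec}, the derivative $\partial_{\vv}\Psi(0,U\ve)$ maps $h_1\ve+h_2\ve^{\,\perp}$ to
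\[
\big(L_0h_1-2U\Phi[Uh_1]\big)\ve+\Big(L_0h_2+\frac{2\nu\tau(1-\tau)}{|\kappa|}U\Phi[Uh_2]\Big)\ve^{\,\perp}.
\]
By Lenzmann's nondegeneracy theorem \cite{Le}, the kernel of the first operator is spanned by the partial derivatives of $U$. It thus contains no nonzero radial function. The second operator is injective, because $L_0\ge0$ and $D$ is positive definite. Both are compact perturbations of $-\Delta+1:H^2_r\to L^2_r$, so both are isomorphisms. The implicit function theorem gives, for small $\varepsilon$, solutions $\vv^{\,\varepsilon}$ that converge to $U\ve$ in $H^2$ as $\varepsilon\to0$.

By \eqref{lip}, $(L_0+W_i^\varepsilon)v_i^\varepsilon=0$ for potentials with $\|W_i^\varepsilon\|_{L^\infty}\to0$. For small $\varepsilon$, the second min-max value of $L_0+W_i^\varepsilon$ is positive. So $0$ is its lowest eigenvalue, and $v_i^\varepsilon$ has a strict sign. This sign is positive since $\vv^{\,\varepsilon}\to U\ve$. As $\varepsilon\to0$ when $\lambda\to0$, the proof of Theorem \ref{t4} is complete. \qed

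\appendix
\section{Pohozaev's identity}\label{app}

For radial solutions the second identity below is \cite[Proposition A.1]{JS}. We recall the standard cut-off argument, which needs no symmetry.

\begin{prop}\label{poh}
Let $p\ge1$. Every solution of \eqref{sys} satisfies
\[
a+b+c=d,\qquad \frac12a+\frac32b+\frac54c=\frac3{p+1}\,d .
\]
\end{prop}
\begin{proof}
Since $\vu$ and $V_i$ are bounded, $u_i\in H^2$. Testing the equations with $u_i$ gives the first identity.

Let $Y(x)=\chi(x/L)x$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The derivative of $Y$ is bounded uniformly in $L$, and $Y(x)=x$ on any given ball once $L$ is large. Test the $i$-th equation with $Y\cdot\nabla u_i$ and sum over $i$. After integration by parts, as $L\to\infty$,
\[
\sum_i\int\big(-\Delta u_i+\lambda u_i-\partial_iF(\vu)\big)\,Y\cdot\nabla u_i\to-\frac12a-\frac32b+\frac3{p+1}\,d .
\]
For $\xi,\zeta\in\{u_1^2,u_2^2\}$ we have
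\begin{align*}
\int\Phi[\xi]\,Y\cdot\nabla\zeta+\Phi[\zeta]\,Y\cdot\nabla\xi
={}&-D(\xi,\zeta\operatorname{div}Y)-D(\xi\operatorname{div}Y,\zeta)\\
&+\iint\frac{(x-y)\cdot(Y(x)-Y(y))}{4\pi|x-y|^3}\,\xi(x)\zeta(y)\,dx\,dy .
\end{align*}
By dominated convergence, this tends to $-5D(\xi,\zeta)$. Hence $\sum_i\int V_iu_i\,Y\cdot\nabla u_i\to-\frac54c$, and the second identity follows.
\end{proof}

\end{document}
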